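\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\B}{\mathbf B}
\newcommand{\q}{\mathfrak q}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\hf}{\tfrac12}
\newcommand{\LR}{\mathcal{LR}}
\newcommand{\W}{\mathcal W}
\newcommand{\Ind}{\operatorname{Ind}}

\title[A Littlewood-Richardson rule for atypical $\q(n)$-modules]
{Decomposition tableaux and the shifted Littlewood-Richardson rule for atypical representations of the queer Lie superalgebra}
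\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a positive combinatorial rule for the composition factors of
$L(\la)\otimes L(\nu)$, where $L(\la)$ is any finite-dimensional
irreducible $\q(n)$-module and $L(\nu)$ is a polynomial one. The rule
counts semistandard decomposition tableaux by means of a folding
algorithm. As consequences, we obtain positive rules for the
restriction of every finite-dimensional irreducible $\q(n)$-module to
$\gl(n)$, and for its tensor product with any typical module.
\end{abstract}

\maketitle

\section*{Introduction}

The polynomial representations of the queer Lie superalgebra $\q(n)$
are governed by shifted tableaux. Their characters are multiples of
Schur's $P$-polynomials \cite{Se1}. Stembridge's two rules \cite{St}
describe their tensor products and their restrictions to the even part
$\gl(n)$. Grantcharov, Jung, Kang, Kashiwara and Kim \cite{GJKKK}
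realized the crystal of the polynomial module $L(\nu)$ as the set
$\B(\nu)$ of \emph{semistandard decomposition tableaux}. They deduced
that a product of polynomial modules $L(\la)\otimes L(\nu)$ has one
isotypic contribution for each tableau in $\B(\nu)$ whose letters can
be added to $\la$, one at a time, without leaving the set of strict
partitions.

Most finite-dimensional irreducible $\q(n)$-modules are not polynomial.
The difficult ones are the \emph{atypical} modules, such as the simple
subquotient of the adjoint representation. They lie in nonsemisimple
blocks, and the crystal basis theory of \cite{GJKKK2} does not apply to
them. Their characters were determined by Penkov and Serganova
\cite{PS} and by Brundan \cite{Br}; see also \cite{CK,SZ,Se2}. These
results write $P$-polynomials as sums of irreducible characters. An
irreducible character is then an alternating sum of $P$-polynomials,
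and so are the multiplicities computed from it. This leaves two
problems for an arbitrary finite-dimensional irreducible module
$L(\la)$:
\begin{enumerate}[{\rm(a)}]
\item to extend the shifted Littlewood-Richardson rule to
$L(\la)\otimes L(\nu)$, with $L(\nu)$ polynomial,
\item to give a positive rule for the decomposition of $L(\la)$ under
$\gl(n)$.
\end{enumerate}
Brundan's description of translation functors covers (a) when $L(\nu)$
is the vector representation. We do not know of a positive rule in the
literature for either problem in general. In this paper we solve both.

Our main result (Theorem \ref{th_main}) is the formula
$$[L(\la)\otimes L(\nu):L(\ka)]
=2^{\lceil \ell(\la)/2\rceil+\lceil \ell(\nu)/2\rceil-\lceil \ell(\ka)/2\rceil}\,
|\LR_{\la,\nu}^{\ka}|.$$
Here $\ell$ is the number of nonzero entries and $\LR_{\la,\nu}^{\ka}$
is an explicit subset of $\B(\nu)$. As in \cite{GJKKK}, a tableau
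determines a path of weights. We fold this path along a wall, which
turns it into a planar picture made of oriented strands. We slide the
wall from $-\infty$ to $0$ and reverse all closed loops at each
position. The tableau is counted when the final picture connects the
cap diagram of $\ka$ to that of $\la$.

From this we derive a positive rule for the restriction of $L(\la)$ to
$\gl(k)\oplus\q(n-k)$ (Theorem \ref{th_res}). The case $k=n$ solves
(b). We also obtain a positive rule for the tensor product of any two
finite-dimensional irreducible modules of which one is polynomial, dual
to a polynomial module, or typical. We do not obtain a rule when
neither factor is of one of these kinds.

Several tools are taken from earlier work. The cap diagrams restate
Brundan's theorem, in the manner of \cite{BS,SZ}. The strand picture of
two families of paths is that of Rhoades and Skandera \cite{RS}. The
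closest result to ours is the Littlewood-Richardson rule of Nguyen and
Pylyavskyy \cite{NP} for Temperley-Lieb immanants. It concerns ordinary
Schur functions and pictures without a wall, and it is proved by
checking Stembridge's axioms. The twisted Knuth moves of Section 3 are
Assaf's \cite{As}. Reversing loops is akin to moving chains in domino
tableaux \cite{CL,vL}, and the doubling of words is due to Haiman
\cite{Ha1}. The new step is to move the wall. This transports the
crystal of \cite{GJKKK} to a structure that does not depend on the
orientation of the open strands, which is what allows us to separate
the irreducible constituents of a $P$-polynomial.

The paper has four sections. Section 1 recalls the characters of
$\q(n)$-modules and the crystal of decomposition tableaux. Section 2
defines the folding algorithm. Section 3 proves its invariance property
by means of Knuth relations. Section 4 contains the
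Littlewood-Richardson rule and the restriction rule.

\section{Characters and crystals for the queer Lie superalgebra}

\subsection{Irreducible modules}
Let $\Lambda_n$ be the set of $\la\in\C^n$ such that
$\la_i-\la_{i+1}\in\Z_{\ge0}$, and $\la_i=\la_{i+1}$ only if $\la_i=0$.
Up to parity change, which we ignore, the finite-dimensional
irreducible $\q(n)$-modules are the highest weight modules $L(\la)$
with $\la\in\Lambda_n$ \cite{Pe}. Let $z(\la)$ be the number of zero
entries of $\la$, and set $\ell(\la)=n-z(\la)$. Define
$$\chi_\la=2^{-\lceil \ell(\la)/2\rceil}\operatorname{ch}L(\la),\qquad
P_\la=\sum_{w\in S_n/S_\la}w\Bigl(x^\la\prod_{\la_i>\la_j}
\frac{x_i+x_j}{x_i-x_j}\Bigr),$$
where $S_\la$ is the stabilizer of $\la$. We have $\chi_\la=P_\la$ if
$\la$ is a strict partition padded with zeros \cite{Se1}. The same
holds if $\la$ is \emph{typical}, that is, if $\la_i+\la_j\ne0$ for all
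$i<j$ \cite{Pe}.

We call $\mu\in\Lambda_n$ \emph{regular} if its entries are distinct,
that is, if $z(\mu)\le1$. Let $\delta=(n-1,\ldots,1,0)$, and let
$s_\alpha$ denote the irreducible characters of $\gl(n)$. Then
\begin{equation}\label{eq_reg}
P_\mu=s_\delta\, s_{\mu-\delta}\qquad\text{for regular $\mu$.}
\end{equation}
A weight with entries outside $\hf\Z$ is typical. For such weights,
problems (a) and (b) are solved by \eqref{eq_reg}, the classical
Littlewood-Richardson rule and Lemma \ref{le_regular} below. We
therefore fix $I=\Z$ or $I=\hf+\Z$, and write
$\Lambda_n(I)=\Lambda_n\cap I^n$.

\subsection{Cap diagrams}\label{sec_cap}
A \emph{site} is a positive element of $I$. A weight
$\la\in\Lambda_n(I)$ puts a \emph{red particle} on the site $a$ if $a$
is an entry of $\la$. It puts a \emph{blue particle} on $a$ if $-a$ is
not an entry of $\la$. Let $m_a(\la)\in\{0,1,2\}$ be the number of
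particles on $a$. A site is \emph{single} if $m_a(\la)=1$, and it then
has the color of its particle. Almost all sites are single and blue.

An \emph{arc diagram} on the single sites is a finite set of
noncrossing arcs between them, such that every single site under an arc
is itself the end of an arc. The remaining single sites are called
\emph{rays}.

\begin{definition}
The \emph{cap diagram} $D(\la)$ is the arc diagram obtained by treating
the red single sites as opening brackets and the blue ones as closing
brackets. Its rays are labeled $z(\la)-1,z(\la)-2,\ldots$ from left to
right. A ray is \emph{marked} if its label is positive and odd.

A weight $\mu\in\Lambda_n(I)$ is \emph{compatible} with $\la$ if
$m(\mu)=m(\la)$ and, in the coloring given by $\mu$,
\begin{enumerate}[{\rm(a)}]
\item the two ends of each arc of $D(\la)$ have different colors,
\item each unmarked ray of $D(\la)$ is blue.
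\end{enumerate}
We set $d(\mu,\la)=1$ in this case, and $d(\mu,\la)=0$ otherwise.
\end{definition}

Counting the entries of $\la$ gives
\begin{equation}\label{eq_count}
n=\#\{\text{nonsingle sites}\}+2\,\#\{\text{arcs}\}+z(\la).
\end{equation}
Conversely, a function $m$ and an arc diagram come from a unique
$\la\in\Lambda_n(I)$ whenever the number $z(\la)$ defined by
\eqref{eq_count} is nonnegative, and is zero if $I\ne\Z$.

There are $\lfloor z(\la)/2\rfloor$ marked rays. Hence a compatible
weight is regular if and only if it colors all marked rays red. Let
$\la^\natural$ be the compatible regular weight that colors the left
end of every arc red. It is obtained from $\la$ by replacing two zeros
with $a,-a$ for each marked ray $a$.

\begin{theorem}[\cite{Br,CK}]\label{th_Brundan}
For $\mu\in\Lambda_n(I)$, we have the finite sum
$$P_\mu=\sum_{\la\in\Lambda_n(I)} d(\mu,\la)\,\chi_\la.$$
\end{theorem}

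For $I=\Z$ this is the Main Theorem of \cite{Br}. Rule (1) there
produces the arcs, and the integers $k_q$ of rule (2) are the marked
rays. The Euler characteristic $E_\mu$ there is
$2^{\lceil\ell(\mu)/2\rceil}P_\mu$, so the factor
$2^{(z(\la)-z(\mu))/2}$ disappears in our normalization. For
$I=\hf+\Z$, Cheng and Kwon \cite[Section 5]{CK} prove that the
decomposition numbers equal those for the integer weights obtained by
increasing the absolute value of every entry by $\hf$.

The next lemma will allow us to work with regular weights only.

\begin{lemma}\label{le_indep}
Let $f\colon\Lambda_n(I)\to\mathbf Q$ have finite support. If
$\sum_\la d(\mu,\la)f(\la)=0$ for every regular $\mu$, then $f=0$.
\end{lemma}

\begin{proof}
We may fix the function $m$. The regular weights are then the colorings
of the single sites with a fixed number $p$ of red sites. Let $A$ be an
arc diagram, and let $\xi$ be a coloring of its rays with $p-|A|$ red
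rays. Let $v(A,\xi)$ be the formal sum of the colorings that extend
$\xi$ and give different colors to the ends of each arc. Then
$\sum_{\mu\ \mathrm{regular}}d(\mu,\la)\mu=v(D(\la),\xi_\la)$ for some
$\xi_\la$, and distinct weights $\la$ have distinct diagrams.

Let $v(A)$ be the vector for which the leftmost $p-|A|$ rays are red.
Its unique term with the largest sum of red sites colors the right end
of each arc red. We recover $A$ from this term by matching brackets,
with blue opening and red closing. Hence the $v(A)$ are linearly
independent.

Suppose that $\xi'$ is obtained from $\xi$ by exchanging the different
colors of two consecutive rays. Then
$v(A,\xi)+v(A,\xi')=v(A',\xi'')$, where $A'$ has one more arc, joining
these rays. By descending induction on $|A|$, the vector $v(A,\xi)$ is
$\pm v(A)$ plus a combination of vectors $v(A')$ with $|A'|>|A|$. So
the vectors $v(D(\la),\xi_\la)$ are linearly independent.
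\end{proof}

\subsection{Decomposition tableaux}\label{sec_crystal}
Let $\B=\{1,\ldots,n\}$. For $u=u_1\cdots u_N\in\B^{\otimes N}$, let
$w=u_N\cdots u_1$ be the reversed word. The Kashiwara operators
$\tilde f_i$ act on $w$ by the usual bracketing rule, in which $i+1$
opens and $i$ closes. The odd operator $\tilde f_{\bar1}$ looks at the
first letter of $w$ that lies in $\{1,2\}$. It changes this letter to
$2$ if it is a $1$, and gives zero otherwise.

A \emph{hook word} is a nonempty weakly decreasing word followed by a
strictly increasing word of which the first letter exceeds the last
letter before it. Let $\nu$ be a strict partition with at most $n$
parts. A \emph{semistandard decomposition tableau} of shape $\nu$ has
rows $v_1,\ldots,v_r$ of lengths $\nu_1,\ldots,\nu_r$ with letters in
$\B$. Each row is a hook word, and $v_i$ is a longest hook subword of
$v_{i+1}v_i$. We identify the tableau with the word $v_r\cdots v_1$,
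and denote the set of these words by $\B(\nu)$. We use the following
facts from \cite[Sections 1, 2 and 4]{GJKKK}.

\begin{enumerate}[{\rm(C1)}]
\item Each connected component of $\B^{\otimes N}$ contains exactly one
lowest weight vector. A word $u$ is a lowest weight vector if and only
if there is a standard shifted tableau $S$ whose entry $t$ lies in row
$n+1-w_t$ for all $t$.
\item The set $\B(\nu)$ is a connected component of
$\B^{\otimes|\nu|}$, and its character is $P_\nu$.
\end{enumerate}

\begin{definition}
A \emph{path} from $\mu$ to $\gamma$ is a sequence
$T=(\mu=\mu^0,\mu^1,\ldots,\mu^N=\gamma)$ of regular weights in which
each step raises one entry by $1$. Its \emph{word} is the element
$u\in\B^{\otimes N}$ such that step $t$ raises the entry in position
$n+1-w_t$. The path has \emph{type $\nu$} if $u\in\B(\nu)$.
\end{definition}

\begin{lemma}\label{le_regular}
If $\mu$ is regular, then $P_\mu P_\nu=\sum_T P_{\gamma(T)}$. Here $T$
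runs over the paths of type $\nu$ starting at $\mu$, and $\gamma(T)$ is
the end of $T$.
\end{lemma}

\begin{proof}
The set $\B(\nu)$ is a $\gl(n)$-crystal with character $P_\nu$. The
tensor product rule for $\gl(n)$-crystals \cite{Na} gives
$s_{\mu-\delta}P_\nu=\sum_T s_{\gamma(T)-\delta}$. Now multiply by
$s_\delta$ and use \eqref{eq_reg}.
\end{proof}

\section{Folded paths}

From now on, all paths have their weights in $\Lambda_n(I)$.

\subsection{The folding algorithm}\label{sec_fold}
Let $c\in\hf\Z$. On each $a\in I$ with $a>c$, a regular weight $\mu$
puts a red particle if $a$ is an entry of $\mu$, and a blue particle if
$2c-a$ is not an entry of $\mu$. For $c=0$ this is the convention of
Section \ref{sec_cap}. Raising an entry from $a$ to $a+1$ has one of
the following effects.
\begin{enumerate}[{\rm(a)}]
\item If $a>c$, a red particle moves from $a$ to $a+1$. If $a+1<c$, a
blue particle moves from $2c-a-1$ to $2c-a$.
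\item If $a=c$, a red particle appears on $c+1$. If $a+1=c$, a blue
particle appears on $c+1$. We call these \emph{wall steps}. Red and
blue wall steps alternate along a path.
\item If $a=c-\hf$, two particles appear on the empty site $c+\hf$.
\end{enumerate}

The \emph{picture of $T$ at $c$} is drawn as follows. Place the
particles of $\mu^0,\ldots,\mu^N$ on horizontal lines, from bottom to
top, and draw a vertical wall at $c$. Between two consecutive lines,
draw a vertical segment at each single site that the step does not
affect. In case (a), the numbers of particles on the two affected sites
change in one of the ways
$$(1,0)\to(0,1),\quad (2,1)\to(1,2),\quad (2,0)\to(1,1),\quad
(1,1)\to(0,2).$$
Exactly two of these four points are single, and we join them. In case
(b), the site $c+1$ is single on exactly one of the two lines, and we
join that point to the wall. In case (c), we draw nothing more.

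The result is a family of disjoint \emph{strands}, some of which may be
closed loops. Orient them upward at red points and downward at blue
points. Inspection of the cases shows that this is consistent. It also
shows that the piece drawn for a step points to the right if and only
if the particle of that step is red.

Suppose that we reverse some strands that do not meet the wall, without
changing the number of red single sites on the bottom line. Then the
colors are exchanged along these strands, and we obtain the picture of
another path with the same wall steps. On each line, whether $c$ is an
entry is left unchanged.

\begin{definition}
Let $\rho_c(T)$ be the path obtained by reversing all closed loops in
the picture of $T$ at $c$. The \emph{folding} of $T$ is
$$\Phi(T)=\rho_{-1/2}\,\rho_{-1}\,\rho_{-3/2}\cdots(T).$$
\end{definition}

If $c<\mu_n-1$, then all steps are red, so there is no closed loop.
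Thus only finitely many factors act. Each $\rho_c$ is an involution
that preserves the two ends of a path. Hence $\Phi$ permutes the paths
from $\mu$ to $\gamma$.

\subsection{Attaching a cap diagram}
Let $T$ be a path from $\mu$ to $\gamma$, and let $\gamma$ be
compatible with $\ka\in\Lambda_n(I)$. Attach $D(\ka)$ to the top of the
picture of $T$ at $0$, extending its rays upward. By compatibility, the
orientation extends over the arcs. The strands that have both ends on
the bottom line form an arc diagram $A$ on the single sites of $\mu$.

\begin{lemma}\label{le_glue}
There is a unique $\la\in\Lambda_n(I)$ with $m(\la)=m(\mu)$ and
$D(\la)=A$. Moreover, $\mu$ is compatible with $\la$.
\end{lemma}

We denote this weight by $\la(T,\ka)$.

\begin{proof}
Let $T$ have $r$ wall steps. List the ends of strands on the wall from
bottom to top, followed by the rays of $D(\ka)$ from left to right.
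Label these \emph{outer ends} $z(\ka)+r-1,\ z(\ka)+r-2,\ldots$. This
extends the labeling of the rays.

We claim that a strand points toward an outer end if and only if the
label is positive and odd. For the rays, this holds because $\gamma$ is
regular and compatible with $\ka$. A strand points toward the wall
exactly at the blue wall steps. The wall steps alternate in color, and
the last one is blue if and only if $z(\gamma)=1$, that is, if and only
if $z(\ka)$ is odd. The claim follows.

Suppose that a strand joins two outer ends. By planarity, the ends in
the interval between them, including these two, are joined among
themselves. So exactly half of their labels are positive and odd. This
is impossible if the interval contains a negative label.

Let $e$ strands join two outer ends, and delete their ends from the
list. We have deleted intervals of even length, all of whose labels are
nonnegative. Hence $z'=z(\ka)+r-2e\ge0$, and the claim remains true for
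the remaining ends when we relabel them $z'-1,z'-2,\ldots$.

These ends are joined, in order, to the rays of $A$. Label the rays of
$A$ by $z'-1,z'-2,\ldots$ as well. Then $\mu$ colors a ray red exactly
when its label is positive and odd. Each arc of $A$ has one red end.
Counting the entries of $\mu$, we get
$$n=\#\{\text{nonsingle sites}\}+2|A|+2\lfloor z'/2\rfloor+z(\mu).$$
Since $z(\mu)\in\{0,1\}$ and $z(\mu)\equiv z(\gamma)+r\equiv z'\pmod2$,
the last two terms add up to $z'$. If $I\neq\Z$, then $z(\ka)=r=0$, so
$z'=0$. By \eqref{eq_count}, the weight $\la$ exists and $z(\la)=z'$.
The colors found above show that $\mu$ is compatible with $\la$.
\end{proof}

\section{Knuth relations for two-colored walks}

The goal of this section is Proposition \ref{pr_key}. It says that the
type of $\Phi^{-1}(T)$ is unchanged when open strands of $T$ are
reversed.

\subsection{Recording tableaux}
A \emph{descent} of a permutation $\pi$ is an index $t$ with
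$\pi_t>\pi_{t+1}$. A descent of a standard tableau is an entry $t$ such
that $t+1$ lies in a lower row. Suppose that exactly one of $t-1,t$ is
a descent. The \emph{Knuth move} $d_t$ exchanges the smallest and the
largest of the letters $\pi_{t-1},\pi_t,\pi_{t+1}$. On a standard
tableau, $d_t$ exchanges those two of the entries $t-1,t,t+1$ whose
cells have the smallest and the largest content.

Let $Q(\pi)$ be the Robinson-Schensted recording tableau. We use the
following standard facts \cite{Sa,Ha2}.
\begin{enumerate}[{\rm(R1)}]
\item The map $Q$ preserves descents and commutes with the $d_t$.
\item The $d_t$ connect all standard tableaux of a given straight
shape.
\item We have $Q(\pi)=Q(\pi')$ if and only if $\pi$ and $\pi'$ are
connected by \emph{dual Knuth moves}. Such a move exchanges the values
$k$ and $k+1$ when $k-1$ or $k+2$ stands between them.
\item The operators $\tilde f_i$ preserve the recording tableau of the
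word $w$.
\end{enumerate}

Let $X$ be a set whose elements have descent sets and moves $d_t$,
defined under the same condition as above. A \emph{symbol} on $X$ is a
map to standard tableaux of straight shape that preserves descents and
commutes with the $d_t$. The following lemma is well known
\cite{Vo,As}. We include its short proof.

\begin{lemma}\label{le_rigid}
Let $R$ be a set of pairs $(S,S')$ of standard tableaux of straight
shapes with $N$ cells. Suppose that for each pair in $R$ the two
tableaux have the same descents, and $(d_tS,d_tS')\in R$ whenever it is
defined. Then $S=S'$ for all pairs in $R$.
\end{lemma}

\begin{proof}
By induction, the two tableaux of each pair agree on the entries
$1,\ldots,N-1$. Suppose that $N$ lies in row $r$ of $S$ and in row
$r'>r$ of $S'$. Then row $r'-1$ of the common part ends in a removable
cell. By (R2), we may move $N-1$ to this cell without moving $N$. Now
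$N-1$ is a descent of $S'$ but not of $S$, which is a contradiction.
\end{proof}

A total order on the cells of a skew shape is \emph{admissible} if $y$
precedes $y'$ whenever $y\ne y'$ and $y$ is weakly southwest of $y'$.
For a standard tableau $U$ of this shape, let $\pi(U)$ be the
permutation whose $t$-th letter is the rank of the cell containing $t$.

\begin{lemma}\label{le_adm}
The map $U\mapsto Q(\pi(U))$ is a symbol. If $U$ has straight shape,
then $Q(\pi(U))=U$.
\end{lemma}

\begin{proof}
If one cell is strictly northwest of another, then their entries differ
by at least $3$. Hence the cells of three consecutive entries are
ordered by rank in the same way as by content. So $\pi$ preserves
descents and commutes with the $d_t$, and (R1) gives the first
assertion. The second follows from Lemma \ref{le_rigid}.
\end{proof}

\subsection{Two-colored walks}
We now consider red and blue particles on the whole line $I$, with at
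most one particle of each color on each site. A \emph{walk} is a finite
sequence of steps, each of which moves one particle from a site $a$ to
$a+1$. We call $a$ the \emph{edge} of the step. The picture of a walk
is drawn and oriented as in Section \ref{sec_fold}, without a wall.

The \emph{shadow} of a walk consists of the initial numbers of
particles on the sites and the sequence of edges. It determines the
unoriented picture. A walk is determined by its shadow, its initial and
final states, and the orientations of its closed loops.

The \emph{value} of a step with edge $a$ is $a$ if it is red, and
$a-\hf$ if it is blue. Between two steps of the same value, a particle
of that color must enter $a$ and one must leave $a+1$. So any three
consecutive steps have distinct values. The \emph{descents} of a walk
are those of its sequence of values.

Suppose that exactly one of $t-1,t$ is a descent, and let $x<y<z$ be
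the values of the steps $t-1,t,t+1$. We define $d_t$ by reordering
these steps:
\begin{align*}
yxz&\leftrightarrow yzx,& xzy&\leftrightarrow zxy&&\text{if } z-x>1,\\
yxz&\leftrightarrow xzy,& yzx&\leftrightarrow zxy&&\text{if } z-x=1.
\end{align*}
In the first case, the steps $x$ and $z$ have different colors or
nonadjacent edges. In the second case, $x$ and $z$ have the same color
and $y$ has the other color. So the result is always a walk with the
same initial and final states. In both cases, $d_t$ changes which of
$t-1,t$ is a descent.

We call two walks \emph{twins} if they have the same shadow and each
closed loop has the same orientation in both.

\begin{lemma}\label{le_twins}
If $W$ and $W'$ are twins, then they have the same descents, and $d_tW$
and $d_tW'$ are twins.
\end{lemma}

\begin{proof}
Steps with different edges are compared by their edges. Two consecutive
steps with the same edge have the form $(2,0)\to(1,1)\to(0,2)$. They
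make a closed loop, whose orientation decides the comparison. So the
descents agree.

Consider the three steps reordered by $d_t$. We call the part of the
picture drawn for them the \emph{window}. The states outside the window
and on its boundary do not change. It therefore suffices to check three
things:
\begin{enumerate}[(i)]
\item the new sequence of edges is the same for $W$ and $W'$,
\item the connections between the boundary points of the window do not
change,
\item any closed loop inside the new window has the same orientation
for $W$ and $W'$.
\end{enumerate}
The three edges cannot all be equal. We distinguish three cases.

\emph{Case 1:} The edges are distinct. Then $z-x>1$, and $d_t$
exchanges the two steps with the smallest and the largest edge. They
affect disjoint sites, so the picture changes by an isotopy. There is
no closed loop inside the window.

\emph{Case 2:} The edges are $a,a,b$ in some order, with $|a-b|\ge2$.
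The two steps with edge $a$ form a closed loop, so each has the same
color in $W$ and $W'$. Again $z-x>1$. The move exchanges the step with
edge $b$ and the same one of the other two steps in both walks. This is
an isotopy.

\emph{Case 3:} The edges are $a,a,b$ in some order, with $b=a\pm1$. The
two steps with edge $a$ have different colors. The numbers of particles
on the three affected sites change as follows:
\begin{align*}
(2,j,k)&\to(0,j+1,k+1),& j,k&\in\{0,1\},&&\text{if } b=a+1,\\
(k,j,0)&\to(k-1,j-1,2),& j,k&\in\{1,2\},&&\text{if } b=a-1.
\end{align*}
Exactly two of these six boundary points are single. They are joined to
each other for any order of the steps, which gives (ii).

Given $j$, only two orders of the edges are possible. One is $(a,b,a)$.
The other is $(a,a,b)$ if $(b,j)=(a+1,0)$ or $(a-1,2)$, and $(b,a,a)$
otherwise. The order $(a,b,a)$ has exactly one descent and no closed
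loop inside the window. The other order contains a closed loop. It has
exactly one descent for just one orientation of this loop, and this
orientation depends only on $b-a$ and $j$. Since $d_t$ changes the
position of the descent, it exchanges these two configurations,
whatever the remaining colors are. This gives (i) and (iii).
\end{proof}

Let $\sigma(W)$ be the walk obtained by reversing all closed loops of
$W$, and then translating all blue particles by $+1$. The map $\sigma$
is a bijection on the set of walks.

\begin{lemma}\label{le_sigma}
The map $\sigma$ preserves descents and commutes with the $d_t$.
\end{lemma}

\begin{proof}
Let $W^*$ be obtained from $W$ by reversing all closed loops and then
interchanging the two colors everywhere. Then $W^*$ is a twin of $W$.
By Lemma \ref{le_twins}, it has the same descents, and $d_t(W^*)$ is a
twin of $d_tW$. So is $(d_tW)^*$, and it has the same initial and final
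states as $d_t(W^*)$. Hence $d_t(W^*)=(d_tW)^*$.

The walk $\sigma(W)$ is obtained from $W^*$ by interchanging the colors
and translating the blue particles by $+1$. This adds $\hf$ to every
value, so it preserves descents and commutes with the $d_t$.
\end{proof}

\subsection{Doubled paths}
Let $c\in\hf\Z$. We extend the convention of Section \ref{sec_fold} to
the whole line. Thus a regular weight puts red particles on its
entries, and blue particles on those $a\in I$ for which $2c-a$ is not
an entry. Let $\W_c(\mu,\gamma)$ be the set of walks from the state of
$\mu$ to the state of $\gamma$. Then $\sigma$ maps $\W_c(\mu,\gamma)$
bijectively onto $\W_{c+1/2}(\mu,\gamma)$.

Raising an entry from $a$ to $a+1$ amounts to a red step with edge $a$
and a blue step with edge $2c-a-1$. For a path $T$ from $\mu$ to
$\gamma$, let $W_c(T)\in\W_c(\mu,\gamma)$ be the walk that performs
each such pair of steps in increasing order of value.

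The numbers of particles on $a$ and on $2c-a$ add up to $2$. Hence, to
the right of $c$, the unoriented picture of $W_c(T)$ is the picture of
$T$ at $c$. To the left of $c$, it is the mirror image.

\begin{lemma}\label{le_loops}
The closed loops of $W_c(T)$ are the closed loops in the picture of $T$
at $c$, their mirror images, and one loop for each step of $T$ that
raises $c-\hf$ to $c+\hf$. Moreover,
$$\sigma(W_c(T))=W_{c+1/2}(\rho_cT).$$
\end{lemma}

\begin{proof}
Suppose that $c\notin I$. Then a step from $c-\hf$ to $c+\hf$ gives two
consecutive steps with the same edge, and these form a closed loop. No
other strand crosses $c$.

Suppose that $c\in I$. The site $c$ carries one particle before and
after each pair of steps. Let $R_1,\ldots,R_r$ be the ends on the wall
in the picture of $T$, from bottom to top, and let $L_1,\ldots,L_r$ be
their mirror images. A wall step gives a step with edge $c-1$ followed
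by a step with edge $c$. So the pieces along the site $c$ join the
bottom line to $L_1$, each $R_j$ to $L_{j+1}$, and $R_r$ to the top
line. We must show that none of these pieces lies on a closed loop.

If the picture of $T$ joins two of the $R_j$, then by planarity it
joins two consecutive ones, say $R_j$ and $R_{j+1}$. Then $L_j$ and
$L_{j+1}$ are joined as well, and we get the single segment
$$R_{j-1},\ L_j,\ L_{j+1},\ R_j,\ R_{j+1},\ L_{j+2}.$$
Here $R_0$ and $L_{r+1}$ stand for the bottom and top lines. Delete the
indices $j$ and $j+1$. What remains is a configuration of the same form
with $r-2$ wall steps, and no closed loop has been removed. Repeating
this, we reach a configuration in which each $R_j$ and each $L_j$ leads
to the bottom or the top line. This proves the first assertion.

Reversing all closed loops therefore turns the pairs of steps for $T$
into the pairs of steps for $\rho_cT$. Translating the blue particles
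changes the center to $c+\hf$. It remains to check the order within
each pair. If its two steps had different edges, then the one with the
smaller edge comes first. After the translation, it still has the
smaller value. If they had the same edge, then the blue step came
first. After the reversal the red step comes first, and after the
translation it has the smaller value.
\end{proof}

For $u\in\B^{\otimes N}$, let $\pi$ be the standardization of the
reversed word $w$, with equal letters numbered from left to right. Set
$$Q^\dagger(u)=Q(-\pi_1,\pi_1,-\pi_2,\pi_2,\ldots,-\pi_N,\pi_N).$$
The next lemma is a crystal version of Haiman's doubling \cite{Ha1}.

\begin{lemma}\label{le_double}
Two words $u,u'\in\B^{\otimes N}$ lie in the same connected component
if and only if $Q^\dagger(u)=Q^\dagger(u')$.
\end{lemma}

\begin{proof}
By (R3) and (R4), the operator $\tilde f_i$ changes $\pi$ by dual Knuth
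moves. Each of these induces one dual Knuth move on the positive
letters of the doubled word and one on the negative letters. So
$\tilde f_i$ preserves $Q^\dagger$.

Suppose that $\tilde f_{\bar1}u\ne0$ and that $u$ has $k$ letters equal
to $1$. Then $\tilde f_{\bar1}$ replaces the subword $1,2,\ldots,k$ of
$\pi$ by $k,1,\ldots,k-1$. In the doubled word, it replaces
$$(-1,1,-2,2,\ldots,-k,k)\quad\text{by}\quad
(-k,k,-1,1,\ldots,-(k-1),k-1).$$
Both have as recording tableau the hook with first column
$1,3,\ldots,2k-1$ and first row $1,2,4,\ldots,2k$. The letters involved
are consecutive in the order of the alphabet. By (R3), $Q^\dagger$ is
again preserved.

It remains to show that $Q^\dagger$ separates the lowest weight
vectors. Let $u$ correspond to the standard shifted tableau $S$, as in
(C1). Whenever $S$ has the entry $t$ in the cell $(i,j)$, put $2t-1$ in
the cell $(j,i)$ and $2t$ in the cell $(i,j+1)$. This gives a standard
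tableau $\widetilde S$ of straight shape, from which $S$ can be read
off.

Order the cells $(i,j+1)$ by rows from bottom to top, and from left to
right within a row. Order the corresponding cells $(j,i)$ in the
reverse way, and place them first. This order is admissible, and
$\pi(\widetilde S)$ is the standardization of the doubled word. By
Lemma \ref{le_adm}, $Q^\dagger(u)=\widetilde S$.
\end{proof}

We can now prove the invariance property of the folding.

\begin{prop}\label{pr_key}
Let $T$ and $T'$ be paths. Suppose that the picture of $T'$ at $0$ is
obtained from that of $T$ by reversing some strands that are not closed
and do not meet the wall. Then $\Phi^{-1}(T)$ has type $\nu$ if and
only if $\Phi^{-1}(T')$ has type $\nu$.
\end{prop}

\begin{proof}
Let $T$ run from $\mu$ to $\gamma$. Paths from $\mu$ to $\gamma$ are
the standard tableaux of the skew shape
$Y=(\gamma-\delta)/(\mu-\delta)$. Hence the walks in
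$\W_c(\mu,\gamma)$ are the standard tableaux of the shape formed by $Y$
and, to its southwest, the transpose of $Y$. The red steps fill $Y$ and
the blue steps fill its transpose.

Choose $c<\mu_n-1$ so negative that every blue value is smaller than
every red value by more than $1$. Then the values are ordered like the
contents, and the case $z-x=1$ does not occur. Order the cells of $Y$
by rows from bottom to top, and from left to right within a row. Order
the transposed cells in the reverse way, and place them first.

By Lemma \ref{le_adm}, this admissible order gives a symbol on
$\W_c(\mu,\gamma)$. If a path $T_0$ has word $u$, then the symbol of
$W_c(T_0)$ is $Q^\dagger(u)$. By Lemma \ref{le_sigma}, we can transport
this symbol along $\sigma$ to a symbol $\mathbf Q$ on
$\W_0(\mu,\gamma)$. By Lemma \ref{le_loops}, the walk $W_c(T_0)$ is
carried to $W_0(\Phi(T_0))$. Hence
$$\mathbf Q(W_0(T))=Q^\dagger(u),\qquad
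\text{where $u$ is the word of $\Phi^{-1}(T)$.}$$
In the same way, we obtain a symbol $\mathbf Q'$ on the set of walks
with the same ends as $W_0(T')$, and
$\mathbf Q'(W_0(T'))=Q^\dagger(u')$ for the word $u'$ of
$\Phi^{-1}(T')$.

By Lemma \ref{le_twins}, the pairs $(\mathbf Q(W),\mathbf Q'(W'))$,
where $W$ and $W'$ are twins, satisfy the hypothesis of Lemma
\ref{le_rigid}. So twins have equal symbols. The walks $W_0(T)$ and
$W_0(T')$ have the same shadow, and by Lemma \ref{le_loops} they are
twins. Therefore $Q^\dagger(u)=Q^\dagger(u')$. Our assertion now
follows from Lemma \ref{le_double} and (C2).
\end{proof}

\section{The shifted Littlewood-Richardson rule}

\subsection{Tensor products with polynomial modules}

\begin{definition}
Let $\la,\ka\in\Lambda_n(I)$, and let $\nu$ be a strict partition with
at most $n$ parts. We define $\LR_{\la,\nu}^{\ka}$ to be the set of
tableaux $u\in\B(\nu)$ such that
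\begin{enumerate}[{\rm(a)}]
\item $u$ is the word of a path $T$ starting at $\la^\natural$,
\item the end of $T$ is compatible with $\ka$,
\item $\la(\Phi(T),\ka)=\la$.
\end{enumerate}
\end{definition}

Condition (c) says that, after $D(\ka)$ is attached to the picture of
$\Phi(T)$ at $0$, the arcs on the bottom line are those of $D(\la)$.

\begin{theorem}\label{th_main}
For $\la\in\Lambda_n(I)$ and a strict partition $\nu$ with at most $n$
parts, we have
$$\chi_\la\,\chi_\nu=\sum_{\ka\in\Lambda_n(I)}
|\LR_{\la,\nu}^{\ka}|\,\chi_\ka.$$
Equivalently,
$$[L(\la)\otimes L(\nu):L(\ka)]
=2^{\lceil \ell(\la)/2\rceil+\lceil \ell(\nu)/2\rceil-\lceil \ell(\ka)/2\rceil}\,
|\LR_{\la,\nu}^{\ka}|.$$
\end{theorem}

\begin{proof}
Fix $\nu$ and $\ka$. Let $f(\la)$ be the coefficient of $\chi_\ka$ in
$\chi_\la\chi_\nu=\chi_\la P_\nu$, and let
$g(\la)=|\LR_{\la,\nu}^{\ka}|$. Both functions are nonnegative.

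For a regular weight $\mu$, let $X(\mu)$ be the set of paths $T$
starting at $\mu$ such that $\Phi^{-1}(T)$ has type $\nu$ and the end
of $T$ is compatible with $\ka$. Recall that $\Phi$ preserves the ends
of a path. By Lemma \ref{le_regular} and Theorem \ref{th_Brundan},
$|X(\mu)|$ is the coefficient of $\chi_\ka$ in $P_\mu P_\nu$. Expanding
$P_\mu$ by Theorem \ref{th_Brundan}, we get
\begin{equation}\label{eq_f}
|X(\mu)|=\sum_\la d(\mu,\la)f(\la).
\end{equation}

Let $X(\mu,\la)$ be the set of $T\in X(\mu)$ with $\la(T,\ka)=\la$. By
Lemma \ref{le_glue}, these sets partition $X(\mu)$, and $X(\mu,\la)$ is
empty unless $\mu$ is compatible with $\la$.

Let $\mu$ and $\mu'$ be regular weights compatible with $\la$. They
differ by exchanging the colors at the ends of some arcs of $D(\la)$.
For $T\in X(\mu,\la)$, attach $D(\ka)$ to the picture of $T$ and
reverse the strands that join the ends of these arcs. Each of these
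strands consists of arcs of $D(\ka)$ and of strands of $T$ that are not
closed and do not meet the wall. It contains no ray of $D(\ka)$.

We thus obtain a path $T'$ starting at $\mu'$, whose end is compatible
with $\ka$ and which satisfies $\la(T',\ka)=\la$. By Proposition
\ref{pr_key}, $\Phi^{-1}(T')$ has type $\nu$. So
$T'\in X(\mu',\la)$. The construction is reversible. Taking
$\mu'=\la^\natural$, we find that $|X(\mu,\la)|=g(\la)$. Hence
\begin{equation}\label{eq_g}
|X(\mu)|=\sum_\la d(\mu,\la)g(\la).
\end{equation}

Only finitely many weights are compatible with $\ka$, so $X(\mu)$ is
nonempty for only finitely many $\mu$. Each $\mu$ is compatible with
finitely many $\la$, and each $\la$ has the compatible regular weight
$\la^\natural$. Since $f$ and $g$ are nonnegative, \eqref{eq_f} and
\eqref{eq_g} show that they have finite support. Applying Lemma
\ref{le_indep} to $f-g$, we conclude that $f=g$.
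\end{proof}

\begin{remark}
Let $\la$ be a strict partition with at least $n-1$ parts. Then
$\la^\natural=\la$, all steps are red, and $\Phi$ is the identity.
Condition (b) says that $T$ ends at $\ka$, and condition (c) is
automatic. In this case Theorem \ref{th_main} is the rule of
\cite{GJKKK}.
\end{remark}

\begin{example}
Let $n=3$, $\la=(2,0,-2)$ and $\nu=(2,1)$. The diagram $D(\la)$ has one
arc, joining the sites $2$ and $3$, and $\la^\natural=\la$. The crystal
$\B(\nu)$ consists of the eight words with $u_1<u_2\ge u_3$. Six of
them are words of paths starting at $\la$. In the following table, a
path is recorded by the list of the entries that it raises. The fourth
column lists all $\ka$ with which its end is compatible.
$$\begin{array}{c|c|c|c|c}
u& T&\Phi(T)&\ka&\la(\Phi(T),\ka)\\ \hline
233&(2,3,0)&(2,3,0)&(4,1,-2)&(2,0,-2)\\
133&(2,3,-2)&(2,3,-2)&(4,0,-1)&(2,0,-2)\\
232&(0,2,1)&(0,2,1)&(3,2,-2),\ (3,1,-1)&(2,0,-2)\\
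231&(-2,2,0)&(0,2,-2)&(3,1,-1),\ (3,0,0)&(2,0,-2)\\
132&(0,2,-2)&(-2,2,0)&(3,1,-1),\ (3,0,0)&(1,0,-1)\\
121&(-2,0,-1)&(0,-2,-1)&(2,1,0)&(0,0,0)
\end{array}$$
In each of the last three rows, the steps raising $0$ and $-2$ form a
closed loop at $c=-\hf$. The first four rows give
$$\chi_{(2,0,-2)}\chi_{(2,1,0)}=\chi_{(4,1,-2)}+\chi_{(4,0,-1)}
+\chi_{(3,2,-2)}+2\chi_{(3,1,-1)}+\chi_{(3,0,0)}.$$
At $x=(1,1,1)$, this reads $55\cdot8=216+80+35+2\cdot45+19$.

The last two rows account for the other constituents of
$P_\la=\chi_\la+\chi_{(1,0,-1)}+\chi_{(0,0,0)}$. The folding cannot be
omitted. Without it, the last row would contribute $\chi_{(2,1,0)}$ to
$\chi_{(1,0,-1)}\chi_{(2,1,0)}=\chi_{(3,1,-1)}+\chi_{(3,0,0)}$.
\end{example}

\subsection{Restriction to the even part}
Let $1\le k\le n$. Write $x'=(x_1,\ldots,x_k)$ and
$x''=(x_{k+1},\ldots,x_n)$. Restricting $L(\la)$ to
$\gl(k)\oplus\q(n-k)$, we obtain a finite expansion
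\begin{equation}\label{eq_res}
\chi_\la=\sum_{\alpha,\beta}g_\la^{\alpha,\beta}\,
s_\alpha(x')\,\chi_\beta(x''),
\end{equation}
where $\alpha\in I^k$ is weakly decreasing and
$\beta\in\Lambda_{n-k}(I)$. The multiplicity of the corresponding
composition factor is
$2^{\lceil\ell(\la)/2\rceil-\lceil\ell(\beta)/2\rceil}g_\la^{\alpha,\beta}$.

\begin{theorem}\label{th_res}
Fix $\la,\alpha,\beta$, and let $\nu=(M+k-1,\ldots,M+1,M)$. For every
sufficiently large integer $M$, we have
$$g_\la^{\alpha,\beta}=\bigl|\LR_{\la,\nu}^{(\alpha+\nu,\,\beta)}\bigr|.$$
In particular, for $k=n$, the irreducible $\gl(n)$-module of highest
weight $\alpha$ occurs in $L(\la)$ with multiplicity
$2^{\lceil\ell(\la)/2\rceil}\,|\LR_{\la,\nu}^{\alpha+\nu}|$.
\end{theorem}

\begin{proof}
For $F$ invariant under $S_k\times S_{n-k}$, set
$$\Ind F=\sum_{w\in S_n/(S_k\times S_{n-k})}
w\Bigl(F\prod_{i\le k<j}\frac{x_i+x_j}{x_i-x_j}\Bigr).$$
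This operator commutes with multiplication by symmetric functions. Let
$\theta$ be a strictly decreasing sequence of $k$ positive numbers, all
larger than the entries of $\eta$. By the definition of the
$P$-polynomials,
\begin{equation}\label{eq_ind}
\Ind\bigl(P_\theta(x')P_\eta(x'')\bigr)=P_{(\theta,\eta)}.
\end{equation}
In particular, $P_\nu=\Ind P_\nu(x')$. By \eqref{eq_reg}, we have
$P_\nu(x')s_\alpha(x')=P_{\alpha+\nu}(x')$. Hence \eqref{eq_res} gives
\begin{equation}\label{eq_prod}
\chi_\la P_\nu=\sum_{\alpha,\beta}g_\la^{\alpha,\beta}\,
\Ind\bigl(P_{\alpha+\nu}(x')\chi_\beta(x'')\bigr).
\end{equation}

Let $\Lambda'$ be the finite set of weights in $\Lambda_{n-k}(I)$ whose
entries have absolute value at most $b$. Choose $b$ so that $\Lambda'$
contains the given $\beta$ and all those occurring in \eqref{eq_res}.
Let $\theta\in I^k$ be strictly decreasing, with entries larger than
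$b$ and lying to the right of all arcs and marked rays of the weights
in $\Lambda'$.

Let $\eta\in\Lambda'$, and suppose that $(\theta,\eta)$ is compatible
with $\ka$. Then $\ka$ has the same nonsingle sites, and each arc of
$D(\ka)$ begins at a site $\le b$. So $\ka=(\theta,\beta')$ with
$\beta'\in\Lambda'$. For every $\beta'\in\Lambda'$, the diagram
$D(\theta,\beta')$ has the same arcs and marked rays as $D(\beta')$.
Theorem \ref{th_Brundan} therefore gives
$$P_\eta=\sum_{\beta'\in\Lambda'}d(\eta,\beta')\chi_{\beta'},\qquad
P_{(\theta,\eta)}=\sum_{\beta'\in\Lambda'}d(\eta,\beta')
\chi_{(\theta,\beta')}.$$
The matrix $(d(\eta,\beta'))$ is unitriangular when weights are ordered
by the sum of the absolute values of their entries. By \eqref{eq_ind},
it follows that
$\Ind(P_\theta(x')\chi_{\beta'}(x''))=\chi_{(\theta,\beta')}$ for all
$\beta'\in\Lambda'$.

For large $M$, this applies to every term of \eqref{eq_prod}. Thus
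$$\chi_\la P_\nu=\sum_{\alpha,\beta}g_\la^{\alpha,\beta}
\chi_{(\alpha+\nu,\beta)},$$
and our assertion follows from Theorem \ref{th_main}.
\end{proof}

For $k=n$, we write $g_\la^\alpha$ for the coefficient in
\eqref{eq_res}. In this case $D(\alpha+\nu)$ has neither arcs nor
marked rays. So $g_\la^\alpha$ is the number of paths $T$ of type $\nu$
from $\la^\natural$ to $\alpha+\nu$ for which the bottom arcs of
$\Phi(T)$ are those of $D(\la)$.

\begin{corollary}
Let $\la\in\Lambda_n(I)$.
\begin{enumerate}[{\rm(a)}]
\item Let $\nu$ be a strict partition with at most $n$ parts, and write
$\la^*=(-\la_n,\ldots,-\la_1)$. Then
$$\chi_\la\,\chi_{\nu^*}=\sum_\ka|\LR_{\la^*,\nu}^{\ka^*}|\,\chi_\ka.$$
\item Let $\mu\in\Lambda_n$ be typical, and let $c$ denote the
classical Littlewood-Richardson coefficients for $\gl(n)$. Then
$$\chi_\la\,\chi_\mu=\sum_{\alpha,\beta,\ka}
g_\la^\alpha\;c_{\alpha,\,\mu-\delta}^{\beta}\;
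d(\beta+\delta,\ka)\,\chi_\ka.$$
Here $d$ is the identity matrix on weights with entries outside
$\hf\Z$.
\end{enumerate}
\end{corollary}

\begin{proof}
The dual of $L(\la)$ is $L(\la^*)$, so (a) follows from Theorem
\ref{th_main}. In (b), we have $\chi_\mu=s_\delta s_{\mu-\delta}$ by
\eqref{eq_reg}. Hence
$$\chi_\la\chi_\mu=\sum_{\alpha,\beta} g_\la^\alpha\,
c_{\alpha,\mu-\delta}^\beta\,P_{\beta+\delta}.$$
We now apply Theorem \ref{th_Brundan} if the entries of $\beta$ lie in
$\hf\Z$. Otherwise $\beta+\delta$ is typical, and
$P_{\beta+\delta}=\chi_{\beta+\delta}$.
\end{proof}

\end{document}
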